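# Black Holes Persist Through Successive Cosmic Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small black holes survive any finite number of bounces of a Friedmann universe driven by scalar fields. The fields may be canonical or ghost, the potential is arbitrary, and the full Einstein equations are solved in spherical symmetry about each hole. Survival holds for all data near the background, including a closed universe with two holes in causal contact. We also construct solutions with arbitrarily many widely separated holes whose masses obey an explicit law. To second order in the mass, these holes return unchanged at each bounce of a flat universe, grow in a closed one and shrink in an open one.

---

A bounce replaces the big bang with a smooth passage from contraction to expansion, and repeated bounces give a cyclic universe. In general relativity, a flat or open universe can bounce only if the null energy condition fails, as it does for a ghost scalar field. A closed universe can bounce with ordinary fields. Carr and Coley [1] asked whether black holes can pass through a bounce, and Carr, Clifton and Coley [2] proposed that such pre-big-bang black holes (PBBBHs) could supply dark matter, seed galaxies and generate entropy. Their survival is not automatic, because a ghost field drains mass from a hole and the area theorem does not apply.

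The proposal rests on the black hole lattices of Ref. [3], henceforth C³. These solve the constraint equations at one instant of time symmetry, and their evolution near that instant was studied in Ref. [4]. Later work has used prescribed metrics of McVittie type [5] or perturbative expansions about the bounce [6]. The strongest evidence is numerical: Corman, East and Ripley [7] followed single holes of various sizes and spins through one bounce. Accretion has been calculated in test-field and slow-roll approximations [8, 9, 10], which have also been applied to cyclic models [11]. On the rigorous side, Hintz [12] has inserted small black holes into general spacetimes, but only in vacuum.

We know of no proof that a black hole survives even one bounce driven by scalar fields of this kind. This essay gives one for small holes and any finite number of cycles. It also removes two restrictions noted in Ref. [2], since our bounces need not be time-symmetric and our number of holes is unlimited.

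**•** *The models.* Set $8\pi G=c=1$. Let $\phi$ be a finite collection of scalar fields with a smooth potential $V$ and a constant non-degenerate kinetic form $\langle\,,\rangle$ of any signature. If $W$ is the gradient of $V$ with respect to this form, the field equations are

$$R_{ab}=\langle\nabla_a\phi,\nabla_b\phi\rangle+Vg_{ab},\qquad \Box\phi=W. \tag{1}$$

The background, denoted by bars, is any smooth Friedmann solution with scale factor $a>0$ and curvature $k=0,\pm1$. We use proper time $t$, conformal time $\eta$ and comoving radial distance $\chi$. With $H=\dot a/a$,

$$\langle\dot{\bar\phi},\dot{\bar\phi}\rangle=2(k/a^2-\dot H). \tag{2}$$

Every smooth $a(t)$ occurs, by the usual reconstruction argument [13]. Take one canonical and one ghost field, with $\bar\phi_2=\nu t$ and $\dot{\bar\phi}_1^2=\nu^2+2(k/a^2-\dot H)$ for a large constant $\nu$. Then choose

$$V=3H^2+\dot H+2k/a^2-(\ddot{\bar\phi}_1+3H\dot{\bar\phi}_1)(\phi_1-\bar\phi_1),$$

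where functions of time are evaluated at $t=\phi_2/\nu$. If $k=1$ and $\dot H<1/a^2$, as for a small oscillation about constant $a$, one canonical field suffices.

Away from the holes we write $ds^2=-e^{2\omega}dx^+dx^-+r^2d\Omega^2$, with $x^\pm=\eta\pm\chi$. Subscripts denote derivatives. The variables $\Psi=(r,\omega,\phi)$ obey

$$\begin{aligned}(r^2)_{+-}&=-\tfrac12e^{2\omega}(1-r^2V),\\ \omega_{+-}+r_{+-}/r&=-\tfrac12\langle\phi_+,\phi_-\rangle+\tfrac14e^{2\omega}V,\\ r\phi_{+-}+r_+\phi_-+r_-\phi_+&=-\tfrac14re^{2\omega}W,\end{aligned} \tag{3}$$

and the constraints

$$\mathcal C_\pm\equiv r_{\pm\pm}-2\omega_\pm r_\pm+\tfrac12r\langle\phi_\pm,\phi_\pm\rangle=0. \tag{4}$$

The constraints propagate because $\partial_\mp(r\mathcal C_\pm)=0$. For $r>0$, Eq. (3) is a semilinear wave system in two dimensions. Picard iteration and Gronwall's inequality give two standard facts [14], neither of which needs an energy condition.

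(A) Suppose a smooth solution exists on a compact characteristic rectangle or triangle, or on the part of one before a given time. Pose smooth data on two adjacent null sides, or on a spacelike or timelike side, within a small $C^1$ distance $d$ of this solution. They determine a unique smooth solution on the same region, within $O(d)$ of it in $C^1$.

(B) Data on two adjacent null sides determine a smooth solution on a thin rectangle along the whole ingoing side. Its thickness depends only on the length of that side, the $C^1$ norm of the data and a lower bound for $r$. This holds because Eq. (3) is linear in each of $\Psi_+$ and $\Psi_-$ separately.

Near a hole we use $r$ and the advanced time $v$, the function of $x^+$ that equals $t$ at $\chi=0$ in the background. Where $r_-<0$,

$$ds^2=-LB\,dv^2+2L\,dv\,dr+r^2d\Omega^2,\qquad B=L(1-2m/r),$$

where $L\,dv=-e^{2\omega}dx^+/2r_-$ and $m$ is the Misner–Sharp mass, measured as a length. In terms of Christodoulou's variable $h=(r\phi)_r$ [15], Eq. (1) becomes

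$$(\ln L)_r=\tfrac12r\langle\phi_r,\phi_r\rangle,\qquad (rB)_r=L(1-r^2V), \tag{5}$$

$$2h_v+Bh_r+B_r(h-\phi)=rLW, \tag{6}$$

$$m_v=\frac{r^2}{2L}\langle\phi_v,\phi_v+B\phi_r\rangle. \tag{7}$$

Outgoing rays obey $dr/dv=B/2$, so spheres with $B<0$ are trapped.

The background functions are smooth in $(v,r)$ down to $r=0$, with $\bar L,\bar B=1+O(r^2)$. Fix a small $r_0\le1/3$ such that $|\bar L-1|$, $|\bar B-1|$ and $r^2|\bar V|$ are at most $1/4$ for $r\le r_0$. In this tube define

$$w=\phi-\bar\phi(v,r),\qquad y=(rw)_r.$$

We excise the singularity at a trapped radius $r=\epsilon$, and write $w_0(v)$ and $\mu(v)$ for the values of $w$ and $m$ there. The symbols $|\cdot|$ and $\cdot$ refer to a Euclidean product on field space. Constants $C$ depend only on the background and the region considered.

**•** *Persistence through successive cycles.* Choose a background sphere with $\chi>0$, and give data satisfying Eq. (4) on its ingoing and outgoing future light cones. Let the ingoing cone be $v=t_1$, and fix any $t_2>t_1$ up to which the background is smooth. We consider two cases.

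(i) There is one hole. If $k=1$, the outgoing cone must not reach the antipode by $v=t_2$.

(ii) We have $k=1$, the sphere is the equator, and the data on the two cones are mirror images. There is then a hole at each pole, and $t_2$ is unrestricted.

Call the data on an ingoing cone *$d$-close* if $r_-<0$ and $|w|,|y|\le d$ for $\epsilon\le r\le r_0$, and if $\Psi$ is within $d$ of $\bar\Psi$ in $C^1$ outside the tube $\bar r<r_0/4$. In case (i) we also require the initial outgoing data to be within $d$ in $C^1$.

**Theorem 1.** *Let $M$ be sufficiently small and $M\ln(1/M)\le d\le M^{4/5}$. Take any smooth $d$-close data with $m=M$ at $\epsilon=2M-M^{3/2}$. Then the solution exists for $r\ge\epsilon$ and $t_1\le v\le t_2$, and remains $Cd$-close. Each cone contains exactly one marginally trapped round sphere in the tube, with trapped spheres inside it. The mass $m_h$ of this apparent horizon satisfies $|m_h-M|\le Cd^2$. If all the fields are canonical, then also*

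$$m_h(t'')-m_h(t')\ge4M^2\int_{t'}^{t''}\Big(\frac k{a^2}-\dot H\Big)dt-CM^{21/10} \tag{8}$$

*for $t_1\le t'\le t''\le t_2$.*

Such data exist. In case (i), keep the background data on the ingoing cone, change $r_+$ at the initial sphere by $O(M)$, and solve Eq. (4) along the outgoing cone. By Eq. (3), this shifts $rr_+$ by a constant along the ingoing cone, which can be chosen to give $\mu=M$. In case (ii), start at a time when $H\ne0$. Rescaling the affine parameter in the background data on both cones by $1+O(M)$ then has the same effect.

**Theorem 2.** *Let $\bar\phi$ be non-constant and let the background be smooth on a neighbourhood of $[t_1,t_2]$. Fix $R>\Delta\equiv\int_{t_1}^{t_2}dt/a$. Choose any locally finite family of disjoint, embedded, closed comoving balls of radius $R$, and assign each a mass $M$ below a common threshold. There is a smooth solution of Eq. (1) over this time interval which equals the background outside the balls and contains a black hole in each. Outside its tube, each hole changes $\Psi$ by $O(M\ln(1/M))$ in $C^1$. Its apparent horizon has mass*

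$$m_h(v)=M+4M^2\int_{t_1}^{v}\Big(\frac k{a^2}-\dot H\Big)dt+O\big(M^3\ln(1/M)\big). \tag{9}$$

The $M^2$ term is the accretion rate found by Jacobson [8] for a test field. What is new is that it holds, with an error bound, in solutions of the coupled equations through repeated bounces.

In both theorems, the expansion of the slices $\eta=$ const outside the tubes is uniformly close to $3H$, so the perturbed universe really does bounce. Moreover, no signal leaves $r<\min_v2m_h(v)$ during the whole interval.

**•** *Can a black hole amplify the scalar field?* A cycle lasts of order $1/M$ horizon-crossing times, so ordinary continuous dependence fails near the hole. We need estimates that are uniform as $\epsilon\to0$. Put $\ell=\ln(1/\epsilon)$, and consider a smooth solution of Eqs. (5) and (6) on $[v_a,v_b]\times[\epsilon,r_0]$ with

$$0<2\mu-\epsilon\le\epsilon^{3/2}. \tag{10}$$

The first estimate is a maximum principle. It exploits the averaging structure used in Refs. [15, 16], and its barrier has the logarithmic profile of Ref. [8].

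**Lemma 1.** *There are constants $K$ and $\gamma$ such that the following holds for small $\epsilon$. Let $\epsilon\ell\le X\le\epsilon^{2/3}$. Suppose that $|w_0|\le X$, that $|y|\le X$ at $v_a$, and that $|L-\bar L|\le X$ along either $r=\epsilon$ or $r=r_0$. Then*

$$|y|\le Y\equiv Xe^{\gamma(v-v_a)}+K\epsilon q,\qquad q=1+\ln(r/\epsilon). \tag{11}$$

*Proof.* The inequality is strict at $v_a$. Suppose it holds up to a first time at which equality occurs somewhere. Put $Z=(1+K)Xe^{\gamma(v-v_a)}$, so that $Y\le Z=O(\epsilon^{2/3})$. The constants $C$ below are independent of $K$ and $\gamma$ once $\epsilon$ is small, and do not increase if $r_0$ is reduced.

We have $rw=\epsilon w_0+\int_\epsilon^ry\,dr$ and $\int_\epsilon^rq\,dr=r(q-1)$. Hence

$$|w|\le Y-K\epsilon,\qquad |rw_r|=|y-w|\le2Z.$$

Integrating the first of Eqs. (5) gives $|L-\bar L|\le C(X+Z+Z^2\ell)\le CZ$.

Write $B=\bar B-\epsilon/r+b$. Equation (10) gives $b=O(\epsilon^{1/2})$ at $r=\epsilon$, and the second of Eqs. (5) gives $|(rb)_r|\le CZ$. Therefore

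$$|b|+r|b_r|\le C(\epsilon^{3/2}/r+Z). \tag{12}$$

Let $D=2\partial_v+B\partial_r$. Subtracting the background version of Eq. (6) gives

$$Dy+B_r(y-w)=S_0, \tag{13}$$

where

$$S_0=-(B-\bar B)\bar h_r-r(B-\bar B)_r\bar\phi_r+r(LW-\bar L\bar W).$$

Thus $|S_0|\le C(\epsilon/r+Z)$. Equation (12) also gives $|b_r||y-w|\le C\epsilon/r$, since $Z=O(\epsilon^{2/3})$. It follows that

$$Dy+\frac\epsilon{r^2}(y-w)=S,\qquad |S|\le C_1\Big(\frac\epsilon r+Z\Big). \tag{14}$$

Now $B<0$ at $r=\epsilon$ and $B>0$ at $r=r_0$, so outgoing rays traced into the past stay in the tube. At the point where $|y|=Y$, we therefore have $D|y|\ge DY$. However,

$$D|y|\le-\frac{K\epsilon^2}{r^2}+|S|,\qquad DY=\frac{2\gamma Z}{1+K}+(\bar B+b)\frac{K\epsilon}r-\frac{K\epsilon^2}{r^2}.$$

The singular terms cancel, and $\bar B+b\ge1/2$. Choosing $K=4C_1$ and $\gamma=C_1(1+K)$ gives a contradiction. ∎

These bounds locate the horizon. Since $(rB)_r\ge1/2$, the function $B$ has exactly one zero $r_h(v)$, which is smooth and satisfies $r_h-\epsilon=O(\epsilon^{3/2})$. Between $\epsilon$ and $r_h$,

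$$m_r=\tfrac12r^2\big(V+B\langle\phi_r,\phi_r\rangle/2L\big)=O(\epsilon^{11/6}).$$

Hence $m_h=\mu+O(\epsilon^{10/3})$.

The ingoing radiation is measured by $j=2(rw)_v+By$. By Eq. (13), it obeys

$$j_r=B_rw+S_0. \tag{15}$$

The second estimate shows that this radiation controls $w_0$, so the bound on $w_0$ need not be assumed.

**Lemma 2.** *For $r_0$ small there are constants $\tau>0$ and $\Lambda>1$ such that the following holds for small $\epsilon$. Let $v_b-v_a\le\tau$ and $\Lambda\epsilon\ell\le X\le\epsilon^{2/3}$. Suppose that $|w|,|y|\le X/\Lambda$ at $v_a$, and that $|L-\bar L|,|j|\le X/\Lambda$ along $r=r_0$. Then $|w_0|<X$ and $|w_0'|\le X/\epsilon$ throughout.*

*Proof.* Put $\theta=1/100$. While $|w_0|\le X$, Lemma 1 applies. For small $\tau$ and large $\Lambda$ it gives $|y|\le(1+\theta)X$ and $Z\le2(1+K)X$. Integration by parts gives

$$\int_\epsilon^{r_0}\frac{\epsilon w}{r^2}dr=\frac{w_0}2+\frac\epsilon2\int_\epsilon^{r_0}\frac y{r^2}dr-\frac{\epsilon w(r_0)}{2r_0}.$$

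Integrating Eq. (15) across the tube therefore yields

$$2\epsilon w_0'+\frac{w_0}2+\frac\epsilon2\int_\epsilon^{r_0}\frac y{r^2}dr=\mathcal R. \tag{16}$$

By Eq. (12) and the bound on $S_0$,

$$|\mathcal R|\le X/\Lambda+C(\epsilon\ell+r_0Z)+o(X)$$

as $\epsilon\to0$. This is at most $\theta X$ for small $r_0$ and large $\Lambda$. Equation (16) then gives $|w_0'|\le0.6X/\epsilon$.

Suppose $|w_0|$ first reaches $X$ at $v_*$, and put $n=w_0(v_*)/X$. The bound on $w_0'$ shows that $v_*-v_a>\epsilon$ and that $n\cdot w_0\ge0.4X$ on $[v_*-\epsilon,v_*]$. During this interval, for $r\le6\epsilon/5$,

$$n\cdot(rw)\ge\epsilon X\,[0.4-0.2(1+\theta)]>0.$$

Since $B=1/6+o(1)$ at $r=6\epsilon/5$, outgoing rays traced back from this layer stay in it. Along them, Eq. (14) gives

$$D(n\cdot y)\ge-\frac\epsilon{r^2}\,n\cdot y-C.$$

Integrating over the interval shows that, at $v_*$ and throughout the layer,

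$$n\cdot y\ge-(1+\theta)e^{-25/72}X-C\epsilon\ge-\tfrac34X.$$

The layer carries weight $1/6$ in the measure $\epsilon\,dr/r^2$, and the rest of the tube carries less than $5/6$. Equation (16) now gives

$$2\epsilon\,n\cdot w_0'\le\Big[-\frac12+\frac1{16}+\frac5{12}(1+\theta)+\theta\Big]X=\Big[-\frac1{48}+\frac{17\theta}{12}\Big]X<0.$$

This is impossible at the first time $|w_0|$ reaches $X$. ∎

**•** *From one cycle to the next.* We now prove Theorem 1. Divide $[t_1,t_2]$ into a fixed number of steps $[v_a,v_b]$. Make them short enough for Lemma 2, and short enough that a background ray leaving $r=r_0/4$ stays within $r<r_0/2$ during a step. Suppose inductively that the cone $v_a$ is $d'$-close, with $d\le d'=O(d)$, and that $\mu-M=O(d^2)$ there.

First solve Eq. (3) on the characteristic rectangle outside the ray from $\bar r=r_0/4$. In case (i), the data on its outer side are given. In case (ii), that side starts at the equator and carries the mirror image of the data on the cone. Uniqueness then makes the solution reflection-symmetric. By (A), the solution exists and is within $Cd'$ of the background. In particular, $L-\bar L$ and $j$ are $O(d')$ along $r=r_0$.

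Next consider the maximal interval on which this solution extends smoothly down to $r=\epsilon$, with $r_-<0$ and with Eq. (10) strict. It is non-empty by (B). The innermost outgoing ray of the thin rectangle moves into $r<\epsilon$, so no boundary data are needed there.

On this interval, Lemmas 2 and 1 apply with $X$ a large fixed multiple of $d'$. They give

$$|w|+|y|+|L-\bar L|\le Cd'.$$

At $r=\epsilon$ they also give $\epsilon|\phi_v|+\epsilon|\phi_r|\le Cd'$, so Eq. (7) implies $|\mu'|\le Cd'^2$. Since $2M-\epsilon=M^{3/2}$ and $d^2\le M^{8/5}$, Eq. (10) holds with room to spare.

The affine parameter on a cone is $\int L\,dr$. Our estimates therefore bound the $C^1$ norm of the data in an affine gauge by a constant which depends on $\epsilon$ but not on $v$. By (B), the solution extends past any finite endpoint of the interval within the step. The bound on $L$ keeps $r_-$ from vanishing. Thus the solution exists for the whole step.

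On the final cone, relabel $x^-$ inside the tube so that $\omega=\bar\omega$ for $r\le r_0/2$, interpolating smoothly out to $r_0$. Because $e^{2\omega}dx^-$ is a fixed multiple of $L\,dr$, this cone is $Cd'$-close. The steps can be made to overlap, so uniqueness ensures that they join smoothly. The number of steps is independent of $M$, so induction proves existence, closeness and $|m_h-M|\le Cd^2$.

Finally, suppose that $\langle\,,\rangle$ is positive definite. At $r=\epsilon$,

$$\langle\phi_v,\phi_v\rangle\ge\langle\bar\phi_v,\bar\phi_v\rangle+2\langle\bar\phi_v,w_0'\rangle.$$

The last term integrates by parts to $O(d)$. We also have $L=1+O(d)$, $\bar\phi_v=\dot{\bar\phi}+O(M)$ and $\epsilon^2=4M^2+O(M^{5/2})$. The term containing $B$ in Eq. (7) is $O(\epsilon^{1/2}d^2)=O(M^{21/10})$. Integrating Eq. (7) and using Eq. (2) gives Eq. (8). ∎

**•** *Lattices of persistent black holes.* To prove Theorem 2, it suffices to treat one ball. We prescribe the field at the hole, solve outwards, and then join the result to the background.

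Put $\eta=0$ at the middle of the conformal time interval. After enlarging the interval slightly, we may assume that $\dot{\bar\phi}\ne0$ there, since a background whose velocity vanishes on an interval is constant. Choose $\sigma>0$ so that $\Delta+6\sigma<R$ and the background exists for $|\eta|\le\Delta/2+7\sigma$. Reduce $r_0$ until the curve $\Gamma$ given by $\bar r=r_0$ lies in $\chi<\sigma$.

We first solve in the tube for $|x^+|\le\Delta/2+6\sigma$. Define

$$I(v)=\int_{t_1}^v\langle\dot{\bar\phi},\dot{\bar\phi}\rangle dt,\qquad\kappa=1+2\max|I|,\qquad\epsilon=2M-2\kappa M^2.$$

Impose $w_0=0$ and $L=\bar L$ at $r=\epsilon$. On the first cone, take $y=0$ and $\mu=M+2M^2I$.

Given $(y,\mu)$, the functions $w$, $L$ and $B$ follow by radial integration. Equation (13) is then a transport equation for $y$ with outflow at both boundaries, and Eq. (7) at $r=\epsilon$ is an ordinary differential equation for $\mu$. For short times, the corresponding iteration is bounded in $C^1$ and contracts in $C^0$. Since $B$ has two more radial derivatives than $y$, successive derivatives of $y$ satisfy linear transport equations. The solution is therefore smooth, and continues while $y$ is bounded and $B$ keeps its signs at the boundaries.

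While $|\mu-M-2M^2I|\le M^2/2$, we have

$$M^2\le2\mu-\epsilon\le4\kappa M^2.$$

Lemma 1 thus applies with $X=\epsilon\ell$. At $r=\epsilon$ we obtain $B=O(M)$, $\phi_r=O(\ell)$, $\phi_v=\dot{\bar\phi}+O(M)$ and $L=1+O(M^2)$. Hence

$$\mu'=2M^2I'+O(M^3\ell).$$

This improves the assumed bound on $\mu$, so the solution exists throughout the tube. With Eq. (2), it also proves Eq. (9).

All the Einstein equations hold. Indeed, given Eqs. (5) and (6), the Bianchi identity shows that $E_{ab}=G_{ab}-T_{ab}$ has only a $vv$ component, and that $r^2E_{vv}$ is independent of $r$. It vanishes at $r=\epsilon$ by Eq. (7).

Put $\delta=M\ln(1/M)$. At $r=r_0$, the quantities $L$, $B$, $\phi$ and $\phi_r$ are within $O(\delta)$ of the background. So is $\phi_v$, by integrating Eq. (15) outwards. Identify this timelike curve with $\Gamma$ by proper time, and label the null rays through it as in the background. Then $r=\bar r$ and $\omega=\bar\omega$ on $\Gamma$.

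The normal derivatives of $r$ and $\phi$ are determined by the quantities just estimated. That of $\omega$ is determined by the geodesic curvature of the curve $r=r_0$. This involves the Hessian of $r$, which Eq. (1) expresses in terms of the same quantities. The Cauchy data on $\Gamma$ are therefore within $O(\delta)$ of the background. By (A), the solution extends outwards to $\chi+|\eta|\le\Delta/2+4\sigma$.

On $\eta=0$, the constraints take the form

$$\begin{aligned}r_{\eta\chi}&=\omega_\eta r_\chi+\omega_\chi r_\eta-\tfrac12r\langle\phi_\eta,\phi_\chi\rangle,\\ r_{\chi\chi}&=\omega_\eta r_\eta+\omega_\chi r_\chi-\tfrac14r\big(\langle\phi_\eta,\phi_\eta\rangle+\langle\phi_\chi,\phi_\chi\rangle\big)+\frac{r_\eta^2-r_\chi^2+e^{2\omega}(1-r^2V)}{2r}.\end{aligned} \tag{17}$$

They show that $r_{\eta\chi}$ and $r_{\chi\chi}$ are also within $O(\delta)$ of the background. Choose a closed interval inside $\Delta/2+2\sigma<\chi<\Delta/2+3\sigma$ on which $\bar r_\chi\ne0$. Across it, interpolate smoothly from our data $(\Psi,\Psi_\eta)$ to the background data. This violates Eq. (17) by $O(\delta)$.

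As in C³, we use the scalar velocity to solve the constraints algebraically. Add $\alpha$ to $\omega_\eta$ and $\beta\xi$ to $\phi_\eta$, where $\langle\xi,\bar\phi_\eta\rangle=1$. At the background, the Jacobian of the right-hand sides of Eq. (17) with respect to $(\alpha,\beta)$ is $-\bar r\bar r_\chi/2\ne0$. The implicit function theorem gives unique small smooth functions $\alpha,\beta=O(\delta)$ that restore the constraints. They vanish outside the interpolation interval.

Keep our solution on $\chi+|\eta|\le\Delta/2+2\sigma$, and use the background on $\chi-|\eta|\ge\Delta/2+3\sigma$. To fill the future gap, take a smooth spacelike curve that follows $\eta=0$ between these two regions and rises within each to $\eta>\Delta/2$. Our choice of $\sigma$ allows this outside $\Gamma$ and inside $\chi<R$.

The data on this curve satisfy the constraints and are within $O(\delta)$ of the background. Fact (A) therefore supplies the solution above it, up to $\eta=\Delta/2$. The past gap is filled in the same way, and uniqueness makes all the joins smooth. The result equals the background near $\chi=R$, so solutions in disjoint balls can be combined. ∎

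**•** *PBBBHs as dark matter and seeds.* In a flat or open universe, Theorem 2 allows infinitely many holes with independently chosen masses. Since $H$ vanishes at every bounce, Eq. (9) shows that the change in mass between two bounces is

$$4kM^2\int\frac{dt}{a^2}+O\big(M^3\ln(1/M)\big).$$

In a flat universe, the gains and losses from accretion thus cancel at order $M^2$, however asymmetric the cycle. These solutions pass their black hole mass spectrum almost unchanged from one cycle to the next, as envisaged in Ref. [2]. In an open universe, the holes lose mass in each cycle.

**•** *Entropy production in a closed universe.* Case (ii) of Theorem 1 applies to a closed cyclic universe containing only canonical fields. The two holes may exchange radiation any finite number of times. By Eq. (8), the area of each horizon increases between successive bounces by at least

$$128\pi M^3\int\frac{dt}{a^2}-o(M^3).$$

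Thus black holes produce entropy at a strictly positive rate per cycle even when the background scale factor is periodic. This is a quantitative example of the irreversibility considered by Tolman [17].

Several extensions remain open. Our threshold mass depends on the background and on the number of cycles, so we have not treated infinitely many cycles or the large holes simulated in Ref. [7]. We have omitted rotation and a radiation fluid. The holes of Theorem 2 are out of causal contact and occupy very little volume, so they do not decide whether the filling factor can reach unity. For small spherical holes, however, persistence through successive cycles follows from the field equations.

**References**

[1] B. J. Carr and A. A. Coley, Int. J. Mod. Phys. D **20**, 2733 (2011).

[2] B. Carr, T. Clifton and A. Coley, arXiv:1704.02919.

[3] T. Clifton, B. Carr and A. Coley, arXiv:1701.05750.

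[4] A. A. Coley, arXiv:2012.14049.

[5] D. Pérez and G. E. Romero, arXiv:2205.10333.

[6] B. Yildirim, A. A. Coley and D. F. López, arXiv:2604.04185; B. Yildirim and A. A. Coley, arXiv:2607.02409.

[7] M. Corman, W. E. East and J. L. Ripley, arXiv:2206.08466.

[8] T. Jacobson, Phys. Rev. Lett. **83**, 2699 (1999).

[9] E. Babichev, V. Dokuchaev and Yu. Eroshenko, arXiv:astro-ph/0505618.

[10] A. Frolov and L. Kofman, JCAP **05** (2003) 009; R. Gregory, D. Kastor and J. Traschen, arXiv:1804.03462.

[11] X. Zhang, arXiv:0708.1408; C.-Y. Sun, arXiv:0806.1080.

[12] P. Hintz, arXiv:2408.06715.

[13] G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. **8**, 667 (1991).

[14] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Ch. V (Interscience, 1962).

[15] D. Christodoulou, Commun. Math. Phys. **105**, 337 (1986).

[16] J. L. Costa, A. Alho and J. Natário, arXiv:1206.4153.

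[17] R. C. Tolman, *Relativity, Thermodynamics and Cosmology* (Clarendon, 1934).
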